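\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\reg}{[\C[G]]}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Gr}{Gr}
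\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{section}

\title[Chevalley-Weil for varieties over curves]{Chevalley-Weil formula for arbitrary varieties over curves and Mordell-Weil ranks of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14D07, 14C30, 14J27}

\begin{document}

\begin{abstract}
For a morphism from a complex variety $X$ to a curve $C$ and a $G$-Galois cover $C'\to C$, we give a formula for the $\C[G]$-structure of each individual space $H^{p,q}(X\times_C C')$. There is no condition on $X$, on its singularities or on the branch points. The formula consists of the classical Chevalley-Weil terms, local terms which count spectral numbers in intervals of length one, and the invariants of one finite-dimensional Galois representation which does not depend on the cover. This extends a theorem of Kloosterman on smooth hypersurfaces and ADE surfaces in split projective bundles.

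We deduce that P\'al's bound for the Mordell-Weil rank holds without his condition on the branch points, and we extend it to abelian varieties.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}
Fix a field $k$ of characteristic zero and a cover $f:C'\to C$ of smooth projective geometrically connected curves over $k$. Suppose that over $\bar k$ it is Galois with group $G$ and has $s$ branch points. Write $g$ for the genus of $C$ and $\Sigma$ for the image of $\Gal(\bar k/k)$ in $\Aut(G)$. If $E/k(C)$ is a non-isotrivial elliptic curve with good reduction at the branch points, then by a theorem of P\'al \cite{Pal}
\begin{equation}\label{eqnPal}
\rank E(k(C'))\leq \epsilon(G,\Sigma)\,(c_E-d_E/6+2g-2+s).
\end{equation}
Here $c_E$ and $d_E$ are the degrees of the conductor and of the minimal discriminant, and $\epsilon(G,\Sigma)$ is Ellenberg's constant \cite{Ell}.

Kloosterman \cite{Klo} derived (\ref{eqnPal}) from a higher-dimensional Chevalley-Weil formula over $\C$. He considers a hypersurface $X\subset\Ps(\cE)$ and its base change $X'=X\times_CC'$, under three assumptions:
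\begin{enumerate}
\item $\cE$ is a direct sum of line bundles on $C$;
\item $X'$ is smooth, or is a surface with at most ADE singularities;
\item $H^i(\Ps(f^*\cE))\to H^i(X')$ is an isomorphism for $i<\dim X'$.
\end{enumerate}
His main theorem \cite[Theorem 1.2]{Klo} expresses the class of $H^{p,q}(X')$ in the Grothendieck group $K(\C[G])$ through the regular representation, the trivial representation, the equivariant Euler characteristic $\chi_G(\cO_{C'})$ and the Tjurina algebras of $X'$. The first two assumptions make certain Euler characteristics computable. The third separates the cohomology groups which contribute to them.

We remove all three assumptions, and also the assumption that $X$ is a hypersurface. Let $k=\C$, let $\pi:X\to C$ be any morphism from a variety, by which we mean a separated scheme of finite type, and let $Y$ be a general fiber. For a variety $Z$ put
\[ H^{p,q}(Z)=\Gr_F^pH_c^{p+q}(Z,\C),\qquad h^{p,q}(Z)=\dim H^{p,q}(Z). \]
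For projective $Z$ this is the notation of \cite{Klo}. Our formula involves the following data.

\emph{The cover.} Write $G=\Gamma/\Gamma'$, where $\Gamma$ and $\Gamma'$ are the absolute Galois groups of $\C(C)$ and $\C(C')$. For $x\in C$ let $G_x$ be the stabilizer of a point above $x$, let $e_x$ be its order, and let $\theta_x$ be its character on the cotangent space at that point. Put
\[ \Theta_{x,j}=[\Ind_{G_x}^G\theta_x^j],\qquad R_f=(1-g)\reg-\chi_G(\cO_{C'}). \]
The classical formula \cite{CW} says that $R_f=\sum_x\sum_{0<j<e_x}(j/e_x)\Theta_{x,j}$. The dual class is denoted by $R_f^\vee$.

\emph{The spectra.} The vanishing cohomology $\Phi^i_x$ of $R\pi_!\Q$ at $x$ is a mixed Hodge structure with a monodromy operator. It fits in an exact sequence
\[ \dots\to H^i_c(X_x)\to H^i_c(Y)_{\lim}\to\Phi^i_x\to H^{i+1}_c(X_x)\to\dots \]
and is zero for almost all $x$. Its \emph{spectral numbers} are the numbers $p+\beta$, with $p\in\Z$ and $0\leq\beta<1$, counted with multiplicity the dimension of $\Gr_F^p$ of the generalized eigenspace for $\exp(2\pi\sqrt{-1}\beta)$. For example, a node of a fiber in a smooth surface contributes $1$, and a cusp contributes $5/6$ and $7/6$. For $0<\beta<1$ put
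\[ \sigma_x^{p,q}(\beta)=\#\{\text{spectral numbers of }\Phi_x^{p+q-1}\text{ in }[p-1+\beta,\,p+\beta)\}. \]

\emph{The finite monodromy.} A representation of $\Gamma$ is \emph{exceptional} if it is finite-dimensional, has open kernel, and each of its irreducible constituents is a composition factor of the monodromy representation on $H^*_c(Y,\C)$. Only finitely many irreducible representations are exceptional. The classes with finite monodromy orbit form a mixed Hodge substructure $H^i_\fin\subset H^i_c(Y)$ on which $\Gamma$ acts. Let $H^i_\ur\subset H^i_\fin$ be the part fixed by all inertia groups. We write $H^{p,q}_\fin$ and $H^{p,q}_\ur$ for $\Gr_F^p$ of these spaces in degree $p+q$.

\begin{theorem}\label{mainThm}
Let $\pi:X\to C$ be a morphism from a complex variety to a smooth projective curve, and let $p,q\in\Z$. There is an exceptional representation $\Xi^{p,q}$ such that for every Galois cover $f:C'\to C$ the variety $X'=X\times_CC'$ satisfies
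\begin{equation}\label{mainEqn}
\begin{split}
[H^{p,q}(X')]={}&a^{p,q}\reg+h^{p,q-1}(Y)\,R_f+h^{p-1,q}(Y)\,R_f^\vee\\
&-\sum_{x\in C}\sum_{j=1}^{e_x-1}\sigma_x^{p,q}(j/e_x)\,\Theta_{x,j}+[(\Xi^{p,q})^{\Gamma'}],
\end{split}
\end{equation}
where $a^{p,q}=h^{p,q}(X)-\dim(\Xi^{p,q})^\Gamma$. Moreover,
\[ \dim\Xi^{p,q}\leq h^{p,q}(Y)+h^{p,q-1}(Y)+h^{p-1,q}(Y)+h^{p-1,q-1}(Y). \]
If $X$ is smooth and proper, or more generally a proper rational homology manifold, then
\begin{equation}\label{eqnXi}
\Xi^{p,q}=H_\ur^{p,q}\oplus H_\ur^{p,q-1}\oplus H_\fin^{p-1,q}\oplus H_\fin^{p-1,q-1}.
\end{equation}
\end{theorem}

The condition in the last sentence concerns $X$ only. The fibers of $\pi$ may be non-reduced and $X'$ may be non-normal. For other $X$ we construct $\Xi^{p,q}$ from a spectral sequence and do not give a closed form. It can then be read off from a single cover (Remark~\ref{rmkOneCover}).

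We also refine (\ref{mainEqn}) by weights (Theorem~\ref{thmWeights}), and we show that a formula of the same shape holds for cohomology without supports and for intersection cohomology (Proposition~\ref{prpOther}). Kloosterman's formula is a special case, after one correction concerning duals (Corollary~\ref{corKlo} and Remark~\ref{rmkDual}). Two hypotheses remain: the base is a curve and the characteristic is zero. Neither can be dropped (Proposition~\ref{prpSharp}).

Let $k$ again be any field of characteristic zero. For an abelian variety $A/k(C)$ with N\'eron model $\cA$, let $c_A$ be the degree of the conductor and put $h_A=-\deg\Lie(\cA/C)$. For an elliptic curve $h_E=d_E/12$.

\begin{theorem}\label{thmMW}
Let $A/k(C)$ be an abelian variety of dimension $d$ whose $\bar k(C')/\bar k$-trace is zero. Then, whatever the reduction of $A$ at the branch points,
\[ \rank A(k(C'))\leq\epsilon(G,\Sigma)\bigl(c_A-2h_A+d(2g-2+s)\bigr). \]
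If $d=1$, then $s$ may be replaced by the number of geometric branch points at which the fiber is smooth or of type $IV^*$, $III^*$ or $II^*$.
\end{theorem}

For elliptic curves and arbitrary branch points, Ellenberg \cite{Ell} had obtained the bound $\epsilon(G,\Sigma)(c_E+4g-4+2s)$, which Pacheco \cite{Pac} extended to abelian varieties. For abelian covers with a fixed branch locus much more is known, since Dolce and Tropeano \cite{DT} show that the rank is then bounded. Theorem~\ref{thmMW} allows any group and any branch locus.

Several earlier results are close to Theorem~\ref{mainThm}. The equivariant formulas of Cappell, Maxim, Sch\"urmann and Shaneson \cite{CMSS} and of Liu and Lyu \cite{LL} apply to general finite group actions, but compute alternating sums of cohomology groups. The Riemann-Hurwitz formula for $\chi_y$-genera in \cite{CLMS} also concerns alternating sums. The computation of Hodge numbers on a curve from logarithmic Hodge bundles goes back to Zucker \cite{Zuc}, whose theory would suffice when $X'$ is smooth and projective. Dettweiler and Sabbah \cite[Section 2.3]{DS} use it for irreducible pure variations on a punctured line and their unitary rank one twists; see also \cite{DR}. Our Proposition~\ref{prpEuler} is an equivariant form of such computations for all mixed Hodge modules. Counting spectral numbers in unit intervals is an idea from the semicontinuity theorems of Varchenko and Steenbrink; see \cite{Ste,NS}. To pass from Euler characteristics to individual groups for arbitrary $X$ we use the perverse Leray spectral sequence in Saito's theory. Its two outer columns stay bounded over all covers, and this replaces assumption (3).

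Section~\ref{secHodge} contains the facts on Hodge modules that we need and one local computation. Theorem~\ref{mainThm} and its variants are proved in Section~\ref{secHpq}. Section~\ref{secHyp} treats hypersurfaces and examples, and Section~\ref{secMW} contains the proof of Theorem~\ref{thmMW}.

\section{Hodge modules and covers of curves}\label{secHodge}
Until the proof of Theorem~\ref{thmMW} we work over $\C$. The group $G$ acts on functions and on cohomology through $\gamma\mapsto(\gamma^{-1})^*$. At a point $y$ above $x$ we choose a local coordinate $t$ on which $G_x$ acts by $\theta_x$, so that $z=t^{e_x}$ is a coordinate at $x$. We abbreviate $\sum_{x\in C}\sum_{j=1}^{e_x-1}$ to $\sum_{x,j}$. The $\Theta_{x,j}$ in such a sum do not contain the trivial representation, and
\begin{equation}\label{eqnTheta}
\sum_{j=1}^{e_x-1}\Theta_{x,j}=\reg-\Theta_{x,0}.
\end{equation}

\begin{notation}
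Let $M$ be a mixed Hodge module on $C$. Choose a non-empty finite set $D\subset C$, containing the branch points, such that on $U=C\setminus D$ we have $M=V[1]$ for an admissible variation of mixed Hodge structure $V$. Let $U'$ and $D'$ be the reduced preimages in $C'$, and let $\iota:U\to C$ and $\iota':U'\to C'$ be the inclusions. Put $h^p(V)=\rank\Gr_F^pV$. Let $\cV$ be the Deligne extension of $V\otimes\cO_U$ whose residues have eigenvalues in $(0,1]$.

We write $\psi_xM$ and $\phi_xM$ for the nearby and vanishing cycles, shifted so that these functors are exact. For $0<\beta<1$ let $\sigma_x^p(M;\beta)$ be the number of spectral numbers of $\phi_xM$ in $[p-1+\beta,p+\beta)$. For a $G$-equivariant mixed Hodge module $M'$ on $C'$ put
\[ \chi_G^p(M')=\sum_i(-1)^i[\Gr_F^pH^i(C',M')]. \]
We write $\chi^p$ when there is no group.
\end{notation}

We use the following results of Saito.

\smallskip\noindent(H1) The six operations and base change lift to mixed Hodge modules \cite[Section 4]{Sa90}, and they give Deligne's mixed Hodge structures on cohomology \cite{Sa00}. A pure Hodge module of weight $w$ on $C$ is the direct sum of $\iota_*V[1]$, with $V$ polarizable of weight $w-1$, and a module with finite support. Its $i$-th cohomology group is pure of weight $w+i$. The direct image of a pure module under a proper map is a direct sum of shifted pure modules \cite{Sa88,Sa90}.

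\smallskip\noindent(H2) The Hodge filtration extends to a filtration of $\cV$ by subbundles, and there are natural isomorphisms
\[ \Gr_F^pH^i_c(U,V)\cong\mathbf{H}^i\bigl(C,[\Gr_F^p\cV\to K_C(D)\otimes\Gr_F^{p-1}\cV]\bigr), \]
where the complex is in degrees $0$ and $1$. See \cite[2.14 and 3.11]{Sa90}, and also \cite{Zuc,SZ}.

\smallskip\noindent(H3) Filter the fiber $\cV(x)$ by the sums of the generalized eigenspaces of the residue for the eigenvalues $\geq\alpha$. The graded piece of index $\alpha\in(0,1]$, with the filtration induced by $F$, is the part of $\psi_xM$ for the monodromy eigenvalue $\exp(-2\pi\sqrt{-1}\alpha)$. There is an exact sequence of mixed Hodge structures
\[ 0\to H^{-1}(i_x^*M)\to\psi_xM\to\phi_xM\to H^0(i_x^*M)\to0, \]
compatible with the monodromy, which is trivial on the outer terms. See \cite[3.2]{Sa88} and \cite[2.24]{Sa90}.

\smallskip
The first lemma is well known; compare \cite[Lemma 2.3]{Pal}.

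\begin{lemma}\label{lemRR}
Every coherent sheaf $\cF$ on $C$ satisfies
\[ \chi_G(f^*\cF)=\chi(\cF)\reg-\rank(\cF)R_f. \]
Furthermore $R_f^\vee=(1-g)\reg+\chi_G(K_{C'})$ and $R_f+R_f^\vee=\sum_{x,j}\Theta_{x,j}$.
\end{lemma}
\begin{proof}
Both sides of the first identity are additive, because $f$ is flat. They agree for $\cO_C$ and for the structure sheaves of points outside the branch locus, and these generate $K_0(C)$. The second identity is Serre duality. Finally $K_{C'}(D')=f^*(K_C(D))$, so the residue sequence gives
\[ \chi_G(K_{C'})+\sum_{x\in D}\Theta_{x,0}=(g-1+\#D)\reg-R_f. \]
Together with (\ref{eqnTheta}) this is the third identity.
\end{proof}

\begin{lemma}\label{lemOuter}
The complex $f^*M$ is a mixed Hodge module. If $M'$ is any mixed Hodge module on $C'$ extending $f^*V[1]$, then $H^i(C',M')=0$ for $|i|>1$, the map $H^{-1}(C',M')\to H^0(U',f^*V)$ is injective, and the map $H^2_c(U',f^*V)\to H^1(C',M')$ is surjective. In particular
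\[ \dim\Gr_F^pH^{-1}(C',M')\leq h^p(V),\qquad\dim\Gr_F^pH^1(C',M')\leq h^{p-1}(V). \]
\end{lemma}
\begin{proof}
A constructible complex on a smooth curve is perverse if and only if it lies in degrees $-1$ and $0$, its $\mathcal{H}^0$ has finite support, and its $\mathcal{H}^{-1}$ has no non-zero section with finite support. The last condition says that each stalk injects into the nearby stalks. All these conditions are preserved by $f^*$.

If $i$ is the inclusion of $D'$, then $i^*M'$ lies in degrees $-1,0$ and $i^!M'$ lies in degrees $0,1$. The vanishing, the injectivity and the surjectivity follow from the two long exact sequences for $C'=U'\cup D'$. For $u\in U$, the mixed Hodge structure $H^0(U',f^*V)$ is a substructure of $V_u$. Dually, $H^2_c(U',f^*V)$ is a quotient of $V_u(-1)$. This gives the inequalities.
\end{proof}

Let $\cV'$ be the Deligne extension of $f^*V$, again with eigenvalues in $(0,1]$. For an interval $I$ let $\nu_xI$ be the number of spectral numbers of $\psi_xM$ in $I$.

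\begin{lemma}\label{lemLattice}
The bundle $f^*\Gr_F^p\cV$ is a subsheaf of $\Gr_F^p\cV'$. The quotient has finite length, and its space of sections has class
\[ \sum_{x,j}\nu_x[p,\,p+j/e_x)\;\Theta_{x,j}. \]
\end{lemma}
\begin{proof}
Fix $x\in D$ and put $e=e_x$. Choose a basis of $\cV(x)$ adapted both to $F$ and to the filtration in (H3), and let $p_i$ and $\alpha_i$ be the levels of the $i$-th vector. Lift it to a local frame with $v_i\in F^{p_i}\cV$. By (H3) the spectral numbers of $\psi_xM$ are the numbers $p_i+1-\alpha_i$.

Write $\nabla_{z\partial_z}v_i=\sum_lA_{li}(z)v_l$. Then $A_{li}(0)=0$ if $\alpha_l<\alpha_i$, and the diagonal block of $A(0)$ of level $\alpha$ has $\alpha$ as its only eigenvalue. Put $n_i=\lceil e\alpha_i\rceil-1$, so that $0\leq n_i<e$, and put $w_i=t^{-n_i}f^*v_i$. Then
\[ \nabla_{t\partial_t}w_i=-n_iw_i+\sum_le\,A_{li}(t^e)\,t^{n_l-n_i}w_l. \]
If $\alpha_l\geq\alpha_i$, the coefficient of $w_l$ is holomorphic, since $n_l\geq n_i$. If $\alpha_l<\alpha_i$, it vanishes at $t=0$, since $n_l-n_i>-e$. So the connection has a logarithmic pole in the frame $(w_i)$. Its residue is block triangular with eigenvalues $e\alpha_i-n_i\in(0,1]$. Hence the $w_i$ form a frame of $\cV'$, and those with $p_i\geq p$ form a frame of $F^p\cV'$.

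The quotient at $y$ therefore has the basis $t^{-b}f^*v_i$, with $p_i=p$ and $1\leq b<e\alpha_i$. Put $j=e-b$. The group $G_x$ acts on this vector by $\theta_x^j$, and the condition $b<e\alpha_i$ becomes $1-\alpha_i<j/e$. Now induce to $G$ and sum over $x$.
\end{proof}

\section{The $\C[G]$-structure of the Hodge components}\label{secHpq}
We start with the Euler characteristic of a single Hodge module.

\begin{proposition}\label{prpEuler}
For every mixed Hodge module $M$ on $C$ we have
\begin{align*}
\chi_G^p(f^*M)={}&\chi^p(M)\reg+h^p(V)R_f+h^{p-1}(V)R_f^\vee\\
&-\sum_{x,j}\sigma_x^p(M;j/e_x)\Theta_{x,j}.
\end{align*}
\end{proposition}
\begin{proof}
Put $\tau_x=\chi^p(i_x^*M)$. The stalk of $f^*M$ at a point above $x$ is $i_x^*M$, with trivial action of $G_x$. The exact sequence for $C'=U'\cup D'$ and (H2) give
\[ \chi_G^p(f^*M)=\chi_G\bigl(K_{C'}(D')\otimes\Gr_F^{p-1}\cV'\bigr)-\chi_G(\Gr_F^p\cV')+\sum_{x\in D}\tau_x\Theta_{x,0}. \]
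For the trivial cover this reads
\begin{equation}\label{eqnChi}
\chi^p(M)=\chi\bigl(K_C(D)\otimes\Gr_F^{p-1}\cV\bigr)-\chi(\Gr_F^p\cV)+\sum_{x\in D}\tau_x.
\end{equation}
Since $K_{C'}(D')$ is pulled back from $C$, tensoring with it does not change the class in Lemma~\ref{lemLattice}. Write $\beta=j/e_x$. By Lemmas~\ref{lemRR} and~\ref{lemLattice} and by (\ref{eqnTheta}), the difference $\chi_G^p(f^*M)-\chi^p(M)\reg$ equals
\[ \bigl(h^p(V)-h^{p-1}(V)\bigr)R_f-\sum_{x,j}\bigl(\nu_x[p,p+\beta)-\nu_x[p-1,p-1+\beta)+\tau_x\bigr)\Theta_{x,j}. \]
In the term with $h^{p-1}(V)$ substitute $-R_f=R_f^\vee-\sum_{x,j}\Theta_{x,j}$, and use $h^{p-1}(V)=\nu_x[p-1,p)$. The result is
\[ h^p(V)R_f+h^{p-1}(V)R_f^\vee-\sum_{x,j}\bigl(\nu_x[p-1+\beta,p+\beta)+\tau_x\bigr)\Theta_{x,j}. \]
By (H3), $\psi_xM$ and $\phi_xM$ have the same non-integral spectral numbers. The only integer in $[p-1+\beta,p+\beta)$ is $p$. Its multiplicity for $\phi_xM$ minus its multiplicity for $\psi_xM$ is $\tau_x$, again by (H3). So the last bracket equals $\sigma_x^p(M;\beta)$.
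\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainThm}]
Let $\cK=\pi_!\Q_X$, a complex of mixed Hodge modules on $C$, and let $M^l$ be its $l$-th cohomology module. The variation $V^{l-1}$ belonging to $M^l$ has fiber $H_c^{l-1}(Y)$. Since $\phi_x$ is exact, $\phi_xM^l=\Phi_x^{l-1}$. Put $m=p+q$.

By base change $H^*_c(X')=H^*(C',f^*\cK)$. The truncations of $\cK$ give a spectral sequence of mixed Hodge structures with $G$-action
\[ E_2^{i,l}=H^i(C',f^*M^l)\Longrightarrow H_c^{i+l}(X'). \]
By Lemma~\ref{lemOuter} it is concentrated in the columns $i=-1,0,1$. The only differentials which can be non-zero are $d_2:E_2^{-1,l}\to E_2^{1,l-1}$. So $E_\infty=E_3$, and the middle column survives unchanged. Define
\[ \Xi(C')=\Gr_F^p\bigl(E_3^{-1,m+1}\oplus E_2^{-1,m}\oplus E_2^{1,m}\oplus E_3^{1,m-1}\bigr). \]
As $[\Gr_F^pE_2^{0,m}]=\chi_G^p(f^*M^m)+[\Gr_F^pE_2^{-1,m}]+[\Gr_F^pE_2^{1,m}]$, we find
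\begin{equation}\label{eqnSS}
[H^{p,q}(X')]=\chi_G^p(f^*M^m)+[\Xi(C')].
\end{equation}

Now let the cover vary. Let $C''\to C$ be a Galois cover which factors through $C'$. Pull-back identifies the spectral sequence of $C'$ with the $\Gal(C''/C')$-invariant part of that of $C''$. Indeed, the invariant part of the direct image of $\Q_{C''}$ is $\Q_{C'}$, and taking invariants is exact. Hence the direct limit $\Xi^{p,q}=\varinjlim\Xi(C')$ is a representation of $\Gamma$ with $(\Xi^{p,q})^{\Gamma'}=\Xi(C')$ for every $C'$.

By Lemma~\ref{lemOuter} the four summands of $\Xi(C')$ have dimensions at most
\[ h^{p,q}(Y),\quad h^{p,q-1}(Y),\quad h^{p-1,q}(Y),\quad h^{p-1,q-1}(Y). \]
Thus the limit is attained on a finite cover and satisfies the stated bound. By the same lemma each summand is a subquotient of the invariants or of the coinvariants of $\pi_1(U')$ in $H^*_c(Y,\C)$. Hence $\Xi^{p,q}$ is exceptional.

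Proposition~\ref{prpEuler} turns (\ref{eqnSS}) into (\ref{mainEqn}), with $a^{p,q}=\chi^p(M^m)$. The case $C'=C$ shows that $a^{p,q}=h^{p,q}(X)-\dim(\Xi^{p,q})^\Gamma$.

Finally let $X$ be a proper rational homology manifold. On each connected component, $\Q_X$ is a shift of the intersection complex. By (H1) we have $\cK\cong\bigoplus M^l[-l]$, so $d_2=0$. Moreover $M^l$ is the sum of $\iota_*V^{l-1}[1]$ and a module with finite support, and the latter contributes only to the middle column. Since $V^{l-1}$ is semisimple, the cup product gives
\[ E_2^{1,l}=H^2_c(U',f^*V^{l-1})\cong H^0(U',f^*V^{l-1})(-1)=(H_\fin^{l-1})^{\Gamma'}(-1). \]
The group $E_2^{-1,l}=H^0(C',f^*\iota_*V^{l-1})$ consists of the sections over $U'$ which, near each $y\in D'$, are pulled back from a punctured disc around $f(y)$. These are the sections fixed by the stabilizers of all the points $y$. So $E_2^{-1,l}=(H_\ur^{l-1})^{\Gamma'}$, and (\ref{eqnXi}) follows.
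\end{proof}

\begin{remark}\label{rmkOneCover}
Formula (\ref{eqnChi}) gives $a^{p,q}=\chi^p(M^m)$ in terms of degrees of Hodge bundles and local data. Let $C_0\to C$ be a Galois cover which trivializes the finitely many irreducible exceptional representations. For this cover the last term of (\ref{mainEqn}) is all of $\Xi^{p,q}$. So the single module $H^{p,q}(X\times_CC_0)$ supplies the last term for every cover.
\end{remark}

To separate the weights we need to know how far the pull-back of a pure module is from being pure. Let $P$ be pure of weight $v$, with variation $V$. Let $P'$ be obtained from $f^*P$ by replacing the summand $f^*\iota_*V[1]$ with $\iota'_*f^*V[1]$. Then $P'$ is pure of weight $v$. Let $B_x(P;\beta)\subset\psi_xP$ be the eigenspace of the monodromy, not the generalized one, for $\exp(2\pi\sqrt{-1}\beta)$. It carries the filtrations $F$ and $W$ of the limit mixed Hodge structure. Define $\chi_G^{p,w}$ like $\chi_G^p$, with $\Gr_F^p\Gr^W_w$ in place of $\Gr_F^p$.

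\begin{lemma}\label{lemPure}
We have
\[ \chi_G^{p,w}(f^*P)=\chi_G^{p,w}(P')+\sum_{x,j}\dim\Gr_F^p\Gr^W_wB_x(P;j/e_x)\,\Theta_{x,j}. \]
Consequently
\begin{equation}\label{eqnPure}
\begin{split}
\chi_G^p(P')={}&\chi^p(P)\reg+h^p(V)R_f+h^{p-1}(V)R_f^\vee\\
&-\sum_{x,j}\bigl(\sigma_x^p(P;j/e_x)+\dim\Gr_F^pB_x(P;j/e_x)\bigr)\Theta_{x,j}.
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
The two modules agree on $U'$, so it suffices to compare their stalks at a point $y$ above $x\in D$. Put $e=e_x$. The stalk of $f^*\iota_*V$ is $B_x(P;0)$. The stalk of $\iota'_*f^*V$ is the part of the limit mixed Hodge structure fixed by the $e$-th power of the monodromy, that is, $\bigoplus_{j=0}^{e-1}B_x(P;j/e)$. A multivalued flat section in $B_x(P;j/e)$ is $z^{j/e}$ times a single-valued holomorphic section. Hence $G_x$ acts on its pull-back by $\theta_x^j$. These stalks sit in degree $-1$, which gives the first identity. For the second, sum over $w$ and apply Proposition~\ref{prpEuler}.
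\end{proof}

\begin{theorem}\label{thmWeights}
Let $\pi:X\to C$ be as in Theorem~\ref{mainThm}, and fix $m,p,w$. Put $P_v=\Gr^W_vM^m$ and $b^i=\dim\Gr_F^i\Gr^W_{w-1}H_c^{m-1}(Y)$, and let
\[ \kappa_x(\beta)=\sigma_x^p(P_w;\beta)+\dim\Gr_F^pB_x(P_w;\beta)-\sum_v\dim\Gr_F^p\Gr^W_wB_x(P_v;\beta). \]
There are exceptional representations $\Xi_+$ and $\Xi_-$ such that for every Galois cover
\begin{align*}
[\Gr_F^p\Gr^W_wH^m_c(X')]={}&\chi^p(P_w)\reg+b^pR_f+b^{p-1}R_f^\vee\\
&-\sum_{x,j}\kappa_x(j/e_x)\Theta_{x,j}+[\Xi_+^{\Gamma'}]-[\Xi_-^{\Gamma'}].
\end{align*}
\end{theorem}
\begin{proof}
Write $\approx$ for equality up to a term $[\Xi_+^{\Gamma'}]-[\Xi_-^{\Gamma'}]$, with $\Xi_\pm$ exceptional and independent of the cover. The proof of Theorem~\ref{mainThm}, with the exact functor $\Gr_F^p\Gr^W_w$ in place of $\Gr_F^p$, gives
\[ [\Gr_F^p\Gr^W_wH^m_c(X')]\approx\chi_G^{p,w}(f^*M^m)=\sum_v\chi_G^{p,w}(f^*P_v). \]
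Up to a Tate twist, $H^{-1}(C',P_v')$ and $H^1(C',P_v')$ are both the $\Gamma'$-invariants in the part of $\Gr^W_{v-1}H^{m-1}_c(Y)$ with finite monodromy. So their Hodge components are $\approx0$. The group $H^0(C',P_v')$ is pure of weight $v$. It follows that $\chi_G^{p,w}(P'_v)\approx0$ for $v\neq w$, and that $\chi_G^{p,w}(P'_w)\approx\chi_G^p(P'_w)$. Now apply both parts of Lemma~\ref{lemPure}.
\end{proof}

\begin{proposition}\label{prpOther}
In the definitions of $H^{p,q}$ and of exceptional representations, replace $H^*_c$ by ordinary cohomology or, if $X$ has pure dimension, by intersection cohomology. Then (\ref{mainEqn}) and the bound for $\dim\Xi^{p,q}$ remain true, with $\sigma_x^{p,q}(j/e_x)$ replaced by integers which depend only on $\pi,p,q,x,e_x,j$. These integers vanish for $x$ outside a finite set which depends only on $\pi$.
\end{proposition}
\begin{proof}
Let $\cK(C')$ be the direct image on $C'$ of $\Q_{X'}$, respectively of $IC_{X'}[-\dim X]$, and let $M^l(C')$ be its cohomology modules. For a tower $C''\to C'\to C$ of Galois covers, $\cK(C')$ is the $\Gal(C''/C')$-invariant part of the direct image of $\cK(C'')$. For intersection complexes this holds because finite direct images commute with intermediate extension. Lemma~\ref{lemOuter} applies to $M^l(C')$. So (\ref{eqnSS}) and the construction of $\Xi^{p,q}$ carry over, with $M^m(C')$ in place of $f^*M^m$.

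Outside a finite set $S\subset C$ the map $\pi$ is a topologically locally trivial fibration \cite{Ver}. Over $C\setminus S$ both $M^m(C')$ and $f^*M^m(C)$ are then shifted variations. They agree generically, hence everywhere over $C\setminus S$. Therefore $\chi_G^p(M^m(C'))-\chi_G^p(f^*M^m(C))$ equals
\[ \sum_{x\in S}\Ind_{G_x}^G\Bigl(\chi^p_{G_x}\bigl(i_y^*M^m(C')\bigr)-\chi^p\bigl(i_x^*M^m(C)\bigr)[\C]\Bigr). \]
By the compatibility with invariants, the bracket does not involve the trivial character. Its coefficient at $\theta_x^j$ depends on the cover only through $e_x$, because \'etale locally at $x$ the cover is $t^{e_x}=z$. We conclude by applying Proposition~\ref{prpEuler} to $M^m(C)$.
\end{proof}

\section{Hypersurfaces and further examples}\label{secHyp}
We now specialize to the situation of \cite{Klo}. Put $I^i=(H^i_\fin)^{\Gamma'}$ and $I^{p,q}=(H_\fin^{p,q})^{\Gamma'}$. Suppose that $X$ is projective of pure dimension, and consider two cases.
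\begin{itemize}
\item[(a)] $X'$ is smooth. Here we put $\cT=0$ and $\mu=0$.
\item[(b)] $X$ is a divisor in a threefold $Z$ which is smooth over $C$, and $X'\subset Z'=Z\times_CC'$ has at most ADE singularities. Here $\mu$ is the total Milnor number of $X$, and $\cT$ is the sheaf of Tjurina algebras of $X'$ tensored with $K_{Z'}(2X')$. The twist only affects the $G$-action.
\end{itemize}

\begin{corollary}\label{corKlo}
Let $\delta=1$ if $(p,q)=(1,1)$ and $\delta=0$ otherwise. In both cases
\begin{align*}
[H^{p,q}(X')]={}&a\reg-h^{p,q-1}(Y)\chi_G(\cO_{C'})+h^{p-1,q}(Y)\chi_G(K_{C'})\\
&-\delta[H^0(\cT)]+[I^{p,q}\oplus I^{p,q-1}\oplus I^{p-1,q}\oplus I^{p-1,q-1}],
\end{align*}
where $a=a^{p,q}+(1-g)(h^{p,q-1}(Y)+h^{p-1,q}(Y))+\delta\mu$. The group $G$ acts trivially on all $I^i$ under either of the following conditions:
\begin{itemize}
\item[(i)] $f$ has no non-trivial unramified subcover, for instance $C=\Ps^1$;
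\item[(ii)] $X$ is a hypersurface in a projective bundle, split or not, and assumption (3) of the introduction holds.
\end{itemize}
\end{corollary}
\begin{proof}
Both $X'$ and $X=X'/G$ are rational homology manifolds. We saw that $E_2^{-1,i+1}=(H^i_\ur)^{\Gamma'}$, whereas (H1) applied to $X'\to C'$ gives $E_2^{-1,i+1}=I^i$. So these groups coincide. This identifies the last term of (\ref{mainEqn}), and it shows that the inertia groups act trivially on $I^i$, which proves the claim under (i). As $d_2=0$, the map $H^i(X')\to I^i$ is surjective. Under (ii) it follows that, for $i\leq\dim Y$, the space $I^i$ is zero or is spanned by a power of the hyperplane class. The hard Lefschetz theorem on $Y$ extends this to all $i$.

It remains to compute the local terms. In case (a), $X$ is smooth because $X'\to X$ is faithfully flat. Near a branch point, $X'$ is given by $z\circ\pi=t^e$ with $e\geq2$, so $\pi$ has no critical points there. Hence the local terms vanish.

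In case (b), let $x$ be a branch point and $e=e_x$. Let $\varphi(u,v,z)$ be a local equation of $X$ at a point $\xi\in X_x$. Then $X'$ has equation $\varphi(u,v,t^e)$, so every singular point of $X_x$ is singular on $X'$. Thus $X_x$ has isolated plane curve singularities. It follows that $\Phi_x^i=0$ for $i\neq1$, and that $\dim\Phi^1_x$ is the total Milnor number $\mu_x$ of $X_x$.

Write $\chi_G^p(X')=\sum_m(-1)^m[\Gr_F^pH^m(X')]$, and similarly for $X$ and $Y$. The alternating sum of Proposition~\ref{prpEuler} over the $M^m$ is
\[ \chi_G^p(X')=\chi^p(X)\reg-\chi^p(Y)R_f-\chi^{p-1}(Y)R_f^\vee-\sum_{x,j}\sigma_x^{p,2-p}(j/e_x)\Theta_{x,j}. \]
Since ADE singularities are rational, flat base change and Lemma~\ref{lemRR} give
\[ \chi_G^0(X')=\chi_G(\cO_{X'})=\chi(\cO_X)\reg-\chi(\cO_Y)R_f. \]
By Poincar\'e duality $\chi_G^2(X')$ is the dual of this class. Also $\chi^0(Y)=\chi^1(Y)=\chi(\cO_Y)$. So for $p=0,2$ the sum over $x,j$ is a multiple of $\reg$. It does not contain $[\C]$, hence it is zero. It is also zero for $p<0$ and $p>2$, where all other terms vanish. Its coefficients are non-negative, so they vanish for $p\neq1$. The intervals $[p-1+\beta,p+\beta)$ partition the real line, and therefore $\sigma_x^{1,1}(j/e)=\mu_x$.

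Finally we compare with $\cT$. Let $S=\C\{u,v,t\}/(\varphi_u,\varphi_v)$, with $z=t^e$. The quotient $S/tS$ is the Milnor algebra of $(X_x,\xi)$. It has finite length, so $t$ is not a zero divisor in $S$. ADE singularities are quasi-homogeneous, so the Tjurina algebra of $X'$ equals its Milnor algebra $S/(t^{e-1}\varphi_z)$. This is an extension of $S/(t^{e-1})$ by a twist of $S/(\varphi_z)$. As a $G_x$-module it therefore has class
\[ \mu(X_x,\xi)(1+\theta_x+\dots+\theta_x^{e-2})+\mu(X,\xi)[\C[G_x]]. \]
The twist by $K_{Z'}(2X')$ multiplies this by $\theta_x$. A singular point $\xi$ of $X$ over an unbranched point contributes $\mu(X,\xi)\reg$. Hence $[H^0(\cT)]=\mu\reg+\sum_{x,j}\mu_x\Theta_{x,j}$, and the formula follows from Theorem~\ref{mainThm} and Lemma~\ref{lemRR}.
\end{proof}

\begin{remark}\label{rmkDual}
The statement in the preprint \cite{Klo} contains $\chi_G(\cO_{C'})$ but not $\chi_G(K_{C'})=-\chi_G(\cO_{C'})^\vee$. Both are needed. Let $C'$ be an elliptic curve with an automorphism group $G$ of order $4$ fixing the origin, and let $X=C\times\Ps^1\subset C\times\Ps^2$. Then $H^{1,0}(X')$ is a faithful character $\lambda$, and $\chi_G(\cO_{C'})=1-\lambda^{-1}$. Every combination of $\reg$, $[\C]$ and $\chi_G(\cO_{C'})$ contains $\lambda$ and $\lambda^2$ equally often, so none equals $\lambda$.
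\end{remark}

\begin{example}
Let $X\subset\Ps^1\times\Ps^3$ be a Lefschetz pencil of cubic surfaces. It is the blow-up of $\Ps^3$ along a curve of genus $10$. It has $32$ nodal fibers, each with the single spectral number $3/2$. We have $H^2_\fin\otimes\C=\C\oplus\rho$, where $\rho$ is the reflection representation of $W(E_6)$, and $H^2_\ur\otimes\C=\C$. For every Galois cover, Theorem~\ref{mainThm} gives
\begin{align*}
[H^{2,1}(X')]&=9\reg+7R_f^\vee-\sum_{X_x\text{ nodal}}\ \sum_{1\leq j\leq e_x/2}\Theta_{x,j}+[\C]+[\rho^{\Gamma'}],\\
[H^{2,2}(X')]&=2[\C]+[\rho^{\Gamma'}].
\end{align*}
So a non-trivial exceptional representation occurs already for hypersurfaces.
\end{example}

\begin{remark}
No coarser local invariant can replace the spectra in (\ref{mainEqn}). Fix $x\in C$ and a general point $x_0$. Take a cyclic cover of degree $e$ which is totally ramified at $x$ and $x_0$ and unramified elsewhere, so that $\theta_{x_0}=\theta_x^{-1}$. For $0<j<e$ the character $\theta_x^j$ is ramified at $x_0$, hence not exceptional. It occurs once in $R_f$ and once in $R_f^\vee$. Its multiplicity in $H^{p,q}(X')$ is thus
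\[ a^{p,q}+h^{p,q-1}(Y)+h^{p-1,q}(Y)-\sigma_x^{p,q}(j/e). \]
Comparing with a general $x$, we recover every $\sigma_x^{p,q}(j/e)$. These numbers determine all spectral numbers of all $\Phi_x^i$.
\end{remark}

For unramified covers, Theorem~\ref{mainThm} implies that all but finitely many finite order characters of $\pi_1(C)$ occur in $H^{p,q}(X')$ with the same multiplicity, where $C'$ is any cover through which the character factors. Even this consequence needs the two remaining hypotheses.

\begin{proposition}\label{prpSharp}
This consequence fails for $H^1(X',\cO_{X'})$, with $X$ smooth and projective over the base, if the base is allowed to be a surface. It also fails over a curve in every odd characteristic $\ell$, even for characters of order prime to $\ell$.
\end{proposition}
\begin{proof}
Let $X$ and the base both be $C_1\times C_2$, with $C_1$ and $C_2$ of genus two. Let $\lambda_1\neq1$. By the K\"unneth formula, $\lambda_1\boxtimes\lambda_2$ has multiplicity $1$ if $\lambda_2=1$ and multiplicity $0$ otherwise. Both cases occur infinitely often.

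Over $\overline{\mathbf{F}}_\ell$ let $C$ be the hyperelliptic curve $v^2=u^{\ell^2}-u$. Its genus $g$ is at least $4$, and its $\ell$-rank is zero by the Deuring-Shafarevich formula. So every line bundle $\cN$ of degree zero has finite order prime to $\ell$, and is the eigensheaf of a character in an unramified cyclic cover. Moret-Bailly \cite{MB} constructed a family of abelian surfaces, smooth over $\Ps^1$, with Lie algebra $\cO(1)\oplus\cO(-\ell)$. Let $X\to C$ be the pull-back of its dual along the hyperelliptic map. Then $R^1\pi_*\cO_X=\cL\oplus\cL^{-\ell}$ with $\deg\cL=2$. By the Leray spectral sequence, the character belonging to $\cN\neq\cO_C$ has multiplicity $g-1+h^0(\cL\otimes\cN)$. The last term is non-zero exactly on a surface in the Jacobian of $C$. This surface and its complement are both infinite.
\end{proof}

\section{The $\C[G]$-structure of Mordell-Weil groups}\label{secMW}
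Let $A/\C(C)$ be an abelian variety of dimension $d$ whose $\C(C')/\C$-trace is zero. Let $D$ contain the places of bad reduction. Let $V$ be the variation of weight one on $U$ with fibers $H_1(\cA_u,\Q)(-1)$, and put $P=\iota_*V[1]$. By the theorem of the fixed part \cite[4.1.2 and 4.4.3]{Del} we have $H^0(U',f^*V)=0$. Together with duality, this shows that $P$ and $P'$ have cohomology only in degree zero. Put $H=H^1(C',\iota'_*f^*V)$, a Hodge structure of weight two.

\begin{lemma}\label{lemInject}
There is a $G$-equivariant injection $A(\C(C'))\otimes\C\to H^{1,1}$.
\end{lemma}
\begin{proof}
The exponential sequence assigns to a section over $U'$ a class in the first cohomology of $U'$ with coefficients in the period lattice. This assignment is additive and equivariant. Rationally the class is a Hodge class in $H(1)$, as is the class of any admissible normal function \cite{Zuc,Sa96}. If it is torsion, then a multiple of the section has a global logarithm. This multiple is divisible by every integer $n$ in $A(\C(C'))$, since a holomorphic section of a finite \'etale cover of $U'$ is algebraic. The group is finitely generated by the Lang-N\'eron theorem, so the section is torsion.
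\end{proof}

\begin{proposition}\label{prpH11}
We have
\begin{align*}
[H^{1,1}]={}&\bigl(c_A-2h_A+d(2g-2)\bigr)\reg\\
&+\sum_{x,j}\bigl(d-\sigma_x^1(P;j/e_x)-\dim\Gr_F^1B_x(P;j/e_x)\bigr)\Theta_{x,j}.
\end{align*}
\end{proposition}
\begin{proof}
We have $[H^{1,1}]=\chi_G^1(P')$ and $h^0(V)=h^1(V)=d$. By (\ref{eqnPure}) and Lemma~\ref{lemRR} it remains to compute $\chi^1(P)$. The conductor exponent at $x$ is the codimension of the local invariants in $V$. So the topological Euler characteristic gives
\[ \chi^0(P)+\chi^1(P)+\chi^2(P)=c_A+2d(2g-2), \]
and $\chi^0(P)=\chi^2(P)$ by Hodge symmetry.

Let $\cV_0\supset\cV$ be the Deligne extension with eigenvalues in $[0,1)$. At $x\in D$ the quotient $\cV_0/\cV$ is the unipotent part of $\psi_xP$. The logarithm of the monodromy maps $\Gr_F^0$ of this space to $\Gr_F^{-1}=0$, so its $\Gr_F^0$ equals $\Gr_F^0B_x(P;0)$. Hence (\ref{eqnChi}) gives $\chi^0(P)=-\chi(\Gr_F^0\cV_0)$.

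Now $\Gr_F^0\cV_0=\Lie(\cA/C)$. For semistable $A$ this is the usual description of the canonical extension \cite[Chapter VI]{FC}. In general, pass to a Galois cover over which $A$ is semistable. Both bundles are then the invariants in the direct image of the corresponding bundle on the cover. For $\cV_0$ this follows from the residues, and for the N\'eron model from \cite[Theorem 4.2]{Edi}. Thus $\chi^0(P)=h_A+d(g-1)$, and $\chi^1(P)=c_A-2h_A+d(2g-2)$.
\end{proof}

\begin{lemma}\label{lemKodaira}
Suppose that $d=1$, and that the fiber at $x$ is singular and not of type $IV^*$, $III^*$ or $II^*$. Then $\sigma_x^1(P;\beta)\geq1$ for $0<\beta<1$.
\end{lemma}
\begin{proof}
For type $I_n$ the space $\phi_xP$ is one-dimensional of type $(1,1)$. Its spectral number is $1$, which lies in $[\beta,1+\beta)$. In the other cases the spectral numbers are $1-u$ and $1+u$, where $u=1/6$, $1/4$, $1/3$, $1/2$ for the types $II$, $III$, $IV$, $I_n^*$. If $\beta\leq1-u$, the interval contains $1-u$. Otherwise $\beta>1-u\geq u$, and it contains $1+u$.
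\end{proof}

Recall the definition of $\epsilon(G,\Sigma)$ from \cite{Ell,Pal}. Consider the non-negative real combinations $v$ of irreducible characters of $G\rtimes\Sigma$ for which $\reg-v|_G$ has non-negative coefficients. Then $\epsilon(G,\Sigma)$ is the maximum of $\langle v,\Ind_\Sigma^{G\rtimes\Sigma}1\rangle$ over all such $v$.

\begin{proof}[Proof of Theorem~\ref{thmMW}]
Put $b=c_A-2h_A+d(2g-2+s)$ and $L=A(\bar k(C'))\otimes\C$. We claim that $b\reg-[L]$ has non-negative coefficients. The cover, the $G$-action, $A$ and a finite set of generators of $A(\bar k(C'))$ are defined over an algebraically closed subfield of $\bar k$ which embeds in $\C$. So for the claim we may assume that $\bar k=\C$. By Lemma~\ref{lemInject} it suffices to bound $[H^{1,1}]$. In Proposition~\ref{prpH11} the coefficient of $\Theta_{x,j}$ is at most $d$. By (\ref{eqnTheta}) each branch point therefore contributes at most $d\reg$, which proves the claim. If $d=1$, the branch points covered by Lemma~\ref{lemKodaira} contribute at most zero, and the claim holds with the smaller value of $s$.

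The last step is Ellenberg's argument. The group $\Gal(\bar k(C')/k(C))=G\rtimes\Gal(\bar k/k)$ acts on $L$. Let $L_0$ be the subspace fixed by the kernel of $\Gal(\bar k/k)\to\Sigma$. It is a representation of $G\rtimes\Sigma$, and $\rank A(k(C'))=\dim L_0^\Sigma$. The claim shows that $b\geq0$, and that $L=0$ if $b=0$. If $b>0$, then $v=[L_0]/b$ is one of the combinations allowed in the definition of $\epsilon(G,\Sigma)$. Frobenius reciprocity now gives $\dim L_0^\Sigma\leq b\,\epsilon(G,\Sigma)$.
\end{proof}

\end{document}
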